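\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\Fin}{[\omega]^{<\omega}}

\title[Shattering families]{Shattering families and the values of
$\mathfrak h$, $\mathfrak b$, and $\mathfrak s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $(\kappa,\lambda)$-shattering family is a single witness to
$\mathfrak h\leq\kappa$ and $\mathfrak s\leq\lambda$. Dow and Shelah
obtained an $(\mathfrak h,\mathfrak s)$-shattering family in a model of
$\mathfrak b=\mathfrak s=\mathfrak h^+$. We obtain one together with any
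values of $\mathfrak p,\mathfrak h,\mathfrak b,\mathfrak s,\mathfrak c$
that obey the classical restrictions and make $\mathfrak s$ regular.
This answers their questions. For singular $\mathfrak s$ there is a
further restriction: if $\mathfrak b<\mathfrak s$, then
$\cf(\mathfrak s)=\mathfrak b$. The models come from iterations that
carry a group action and an invariant finitely additive measure.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the definitions; see \cite{Blass} for background. A
pseudo-intersection of a family $\mathcal Y\subset[\omega]^\omega$ is an
infinite set that is almost contained in each member of $\mathcal Y$.
The family has the sfip if its finite intersections are infinite, and
$\mathfrak p$ is the least size of a family with the sfip and no
pseudo-intersection. A set $y$ splits $a$ if $a\cap y$ and
$a\setminus y$ are both infinite. The splitting number $\mathfrak s$ is
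the least size of a splitting family, that is, one such that each
infinite subset of $\omega$ is split by a member. The bounding number
$\mathfrak b$ is the least size of an unbounded subset of
$(\omega^\omega,\leq^*)$. The distributivity number $\mathfrak h$ is the
least number of dense open subsets of $([\omega]^\omega,\subset^*)$ with
empty intersection. By the \emph{classical restrictions}
(\cite{BPS,Blass}) we mean that $\mathfrak p$, $\mathfrak h$ and
$\mathfrak b$ are regular and that
\[
\aleph_1\leq\mathfrak p\leq\mathfrak h\leq
\min\{\mathfrak b,\cf(\mathfrak s),\cf(\mathfrak c)\},
\qquad \max\{\mathfrak b,\mathfrak s\}\leq\mathfrak c .
\]

Models of $\mathfrak s<\mathfrak b$ were given in \cite{BD} and of
$\mathfrak b<\mathfrak s$ in \cite{Sh}. The matrix iterations of
\cite{BS} were used in \cite{BF} to make the second gap arbitrarily
large. Dow and Shelah \cite{DS} placed $\mathfrak h$ strictly below both
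cardinals, in either order, by arranging that
$\mathfrak h=\cf(\mathfrak c)$. In search of another way to keep
$\mathfrak h$ small they introduced $(\kappa,\lambda)$-shattering
families (Definition \ref{shatter}). Using $\square_\kappa$ for a
regular $\kappa>\aleph_1$, they forced a $(\kappa,\kappa^+)$-shattering
family together with $\mathfrak h=\kappa$ and $\mathfrak s=\kappa^+$.
Their construction, which builds on \cite{DSpseudo}, also makes
$\mathfrak b=\kappa^+$. They asked \cite[Question 2.1]{DS} whether, for
regular $\kappa<\lambda$, a strongly $(\kappa,\lambda)$-shattering
family is consistent with each of
\[
\kappa^+<\lambda,\qquad \lambda<\mathfrak b,\qquad
\kappa<\mathfrak b<\lambda .
\]
They also asked \cite[Section 6]{DS} whether the two orderings
$\aleph_1<\mathfrak h<\mathfrak b<\mathfrak s$ and
$\aleph_1<\mathfrak h<\mathfrak s<\mathfrak b$ can hold with
$\mathfrak c$ regular. Goldstern, Kellner, Mej\'ia and Shelah
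\cite{GKMS1} have a general method for lowering $\mathfrak h$ and
$\mathfrak p$ without making $\mathfrak c$ singular, and their models in
\cite{GKMS2} already realize the second ordering. Those results do not
address shattering families.

We prove that, provided $\mathfrak s$ is to be regular, \emph{every}
assignment of values to
$\mathfrak p,\mathfrak h,\mathfrak b,\mathfrak s,\mathfrak c$ that obeys
the classical restrictions can be forced over a model of GCH together
with an $(\mathfrak h,\mathfrak s)$-shattering family (Theorems
\ref{main} and \ref{all}). So all five questions have positive answers.
The value $\mathfrak h=\aleph_1$ is allowed, and no square principle is
needed. The proviso cannot be dropped, even if we ignore $\mathfrak c$:
we show in ZFC that a singular $\mathfrak s$ above $\mathfrak b$ has
cofinality $\mathfrak b$ (Theorem \ref{singular}). We do not construct
models in which $\mathfrak s$ is singular.

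\section{Shattering families and a restriction on $\mathfrak s$}

The next definition and proposition are from \cite[Section 2]{DS},
except that we allow $\kappa=\lambda$.

\begin{definition}\label{shatter}
Let $\kappa\leq\lambda$ be infinite cardinals. A family
$\{x_\gamma:\gamma<\lambda\}\subset[\omega]^\omega$ is
\emph{$(\kappa,\lambda)$-shattering} if each infinite $a\subset\omega$
\begin{enumerate}
\item is almost contained in $x_\gamma$ for fewer than $\kappa$ many
$\gamma$, and
\item is almost disjoint from $x_\gamma$ for fewer than $\lambda$ many
$\gamma$.
\end{enumerate}
It is \emph{strongly} $(\kappa,\lambda)$-shattering if, in addition, no
subfamily of size less than $\lambda$ is splitting. This is automatic
when $\mathfrak s=\lambda$.
\end{definition}

\begin{proposition}\label{bounds}
A $(\kappa,\lambda)$-shattering family yields $\mathfrak h\leq\kappa$
and $\mathfrak s\leq\lambda$.
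\end{proposition}

\begin{proof}
The family is clearly splitting. Partition $\lambda$ into sets $S_\xi$
($\xi<\kappa$) of size $\lambda$. The sets
$\{a\in[\omega]^\omega:(\exists\gamma\in S_\xi)\ a\subset^*x_\gamma\}$
are open, they are dense by (2), and their intersection is empty by (1).
\end{proof}

It is known that $\mathfrak s$ can be singular \cite{DScof}, and then
$\mathfrak s<\mathfrak c$ because $\mathfrak s\leq\cf(\mathfrak d)$
\cite{Mi}. The following restriction involves only $\mathfrak b$ and
$\mathfrak s$. It excludes, for example, $\mathfrak b=\aleph_1$ with
$\mathfrak s=\aleph_{\omega_2}$. The proof is in the spirit of the near
coherence arguments of Blass and Mildenberger \cite{BM}.

\begin{theorem}\label{singular}
If $\mathfrak b<\mathfrak s$, then either $\mathfrak s$ is regular or
$\cf(\mathfrak s)=\mathfrak b$.
\end{theorem}

\begin{proof}
An interval partition $Q$ of $\omega$ dominates another one, $P$, if all
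but finitely many intervals of $Q$ include an interval of $P$. This
relation is transitive and its bounding number is $\mathfrak b$
\cite[Theorem 2.10]{Blass}. Fix an increasing unbounded sequence
$\langle P_i:i<\mathfrak b\rangle$, and let $f_i$ send the $n$-th
interval of $P_i$ to $n$.

We claim that for infinite $a,a'\subset\omega$ the set
$f_i[a]\cap f_i[a']$ is infinite for all large $i$. Choose $Q$ so that
each of its intervals meets both $a$ and $a'$, and form $Q'$ by merging
the intervals of $Q$ in consecutive pairs. If $f_i[a]\cap f_i[a']$ is
finite, then almost every interval of $Q$ contains the left endpoint of
an interval of $P_i$, and so $Q'$ dominates $P_i$. This happens only for
boundedly many $i$.

Suppose that $\rho=\cf(\mathfrak s)$ is neither $\mathfrak b$ nor
$\mathfrak s$. Let $\{z_\alpha:\alpha<\mathfrak s\}$ be splitting and
let $\langle\alpha_\xi:\xi<\rho\rangle$ be increasing and cofinal in
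$\mathfrak s$. Choose an infinite $a_\xi$ that is split by none of the
sets $f_i^{-1}[z_\alpha]$ with $i<\mathfrak b$ and $\alpha<\alpha_\xi$.
Then no such $z_\alpha$ splits any $f_i[a_\xi]$. In the same way, choose
an infinite $a$ so that $f_i[a_\xi]$ does not split $f_i[a]$ for any
$i<\mathfrak b$ and $\xi<\rho$. By the claim, for each $\xi$ there is an
$i_\xi<\mathfrak b$ such that $f_i[a]\subset^*f_i[a_\xi]$ for all
$i\geq i_\xi$. As $\rho$ and $\mathfrak b$ are distinct regular
cardinals, a single $i$ satisfies $i\geq i_\xi$ for cofinally many
$\xi$. No $z_\alpha$ splits the infinite set $f_i[a]$, a contradiction.
\end{proof}

\section{Forcing with a group action}

From now on we fix regular cardinals $\kappa,\beta,\lambda$ and a
cardinal $\theta$ with
\begin{equation}\label{hyp}
\aleph_1\leq\kappa\leq\min\{\beta,\lambda\},\qquad
\max\{\beta,\lambda\}\leq\theta=\theta^{<\kappa}.
\end{equation}
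They are the intended values of
$\mathfrak h,\mathfrak b,\mathfrak s,\mathfrak c$.

Here is how we secure clause (1) of Definition \ref{shatter}. For each
$\gamma<\lambda$ an infinite group $\Gamma_\gamma$ will act on the
forcing, moving $\dot x_\gamma$ to almost disjoint copies of itself.
Each name for a real will be fixed by all but fewer than $\kappa$ of
these groups. An invariant measure then prevents a set whose name is
fixed by $\Gamma_\gamma$ from being almost contained in
$\dot x_\gamma$. Automorphisms of an iteration were used in \cite{GKMS2}
to keep $\mathfrak s$ small. Our groups are locally finite, and this
will allow us to add invariant ultrafilters and so to raise
$\mathfrak s$. For iterations of algebras with a measure, but with no
action, see \cite{Ka}.

Let $\Gamma$ be the group of finite subsets of $\lambda\times\omega$
under symmetric difference, written additively. For $S\subset\lambda$
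put $\Gamma_S=[S\times\omega]^{<\omega}$, and write $\Gamma_\gamma$ for
$\Gamma_{\{\gamma\}}$. Actions on Boolean algebras are by automorphisms.
A set $S\subset\lambda$ \emph{supports} an object if
$\Gamma_{\lambda\setminus S}$ fixes that object. An object with a
support of size less than $\kappa$ has an orbit of size less than
$\kappa$. A \emph{measure} is a finitely additive probability measure,
and $\otimes$ denotes the free product of Boolean algebras.

A \emph{real} is a subset of the set $H$ of hereditarily finite sets.
Functions on $\omega$ and pairs of reals are coded as reals. If $B$ is a
complete Boolean algebra and $L\subset B$, then a \emph{canonical
$L$-name} is a function $\dot r:H\to L$, read as the name of a real with
$\bv{e\in\dot r}=\dot r(e)$. An action on $B$ extends to all $B$-names,
and $g\bv{\varphi(\dot z)}=\bv{\varphi(g\dot z)}$. A name $\dot z$ is
\emph{invariant} if $g\dot z=\dot z$ is forced for every $g\in\Gamma$.
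Anything defined from objects with invariant names again has an
invariant name.

\begin{definition}
A \emph{symmetric algebra} is a complete Boolean algebra $B$ of size at
most $\theta$, given with an action of $\Gamma$ and a strictly positive
invariant measure $m$, such that each element has a support of size less
than $\kappa$.

An \emph{extension} of $B$ is a symmetric algebra $B'$ that has $B$ as a
complete subalgebra and whose action and measure extend those of $B$. A
set $D\subset B'$ \emph{spans} $B'$ over $B$ if the nonzero elements
$b\wedge d$ ($b\in B$, $d\in D$) are dense in $B'$. The extension is
\emph{small} if it is spanned by a set of size less than $\kappa$.
\end{definition}

A symmetric algebra $B$ is ccc. There are at most $\theta$ canonical
$B$-names, and each has a support of size less than $\kappa$.

\begin{lemma}\label{lift}
If $\Gamma$ acts on a Boolean algebra $A$, then every invariant measure
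on an invariant subalgebra extends to an invariant measure on $A$.
\end{lemma}

\begin{proof}
The measures on $A$ extending the given one form a nonempty compact
convex subset of $[0,1]^A$, on which $\Gamma$ acts. For each finite
subgroup the set of its fixed points is closed, and it is nonempty by
averaging. Every finite subset of $\Gamma$ lies in a finite subgroup, so
these closed sets have a common point.
\end{proof}

Consequently, if $A$ satisfies the definition of a symmetric algebra
except for completeness, then its completion can be made into a
symmetric algebra. Indeed, the action extends uniquely and the measure
extends by Lemma \ref{lift}. It stays strictly positive because $A$ is
dense, and each new element is a countable join from $A$. In particular,
a chain of extensions of length less than $\theta^+$ has a \emph{limit},
the completion of its union, and this extends each member of the chain.

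Call a name $\dot x$ for a subset of $\omega$ \emph{$\gamma$-wandering}
if $\dot x\cap g\dot x$ is forced to be finite for every nonzero
$g\in\Gamma_\gamma$. This property persists to extensions.

\begin{lemma}\label{wander}
Let $B$ be symmetric and let $\dot x$ be $\gamma$-wandering. If $\dot a$
is fixed by $\Gamma_\gamma$ and is forced to be an infinite subset of
$\omega$, then $B$ forces $\dot a\not\subset^*\dot x$.
\end{lemma}

\begin{proof}
Let $b=\bv{\dot a\subset^*\dot x}$. The elements
$gb=\bv{\dot a\subset^*g\dot x}$, for $g\in\Gamma_\gamma$, are pairwise
disjoint and have the same measure. Since $\Gamma_\gamma$ is infinite,
$m(b)=0$, and so $b=0$.
\end{proof}

\begin{lemma}\label{cohen}
For each $\gamma<\lambda$, every symmetric algebra $B$ has a small
extension with a $\gamma$-wandering name $\dot x_\gamma$ that is forced
to have infinite intersection with each infinite subset of $\omega$ in
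$V^B$.
\end{lemma}

\begin{proof}
Let $C_\gamma$ be the algebra of clopen subsets of
$2^\omega\times\prod_n2^n$ with the uniform product measure. An element
$g\in\Gamma$ acts on a point $(\epsilon,j)$ by changing $\epsilon(n)$
exactly when $(\gamma,n)\in g$. Take the completion of
$B\otimes C_\gamma$, with the diagonal action and the product measure.
For the generic point $(\epsilon,j)$ put
\[
x_\gamma=\{n:j(n)=\epsilon\restriction n\}.
\]
For nonzero $g\in\Gamma_\gamma$, the set named by $g\dot x_\gamma$ is
defined in the same way from $j$ and some $\epsilon'\neq\epsilon$. It is
therefore almost disjoint from $x_\gamma$. Any basic clopen condition
can be extended to put any sufficiently large $n$ into $x_\gamma$, which
gives the last assertion.
\end{proof}

An ultrafilter extending an invariant filter need not have an invariant
name. We therefore force the required decisions, one orbit at a time.
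The proof is a relative form of the standard passage to a minimal
subflow; compare \cite{BB}. Filters are proper, and a free filter
contains the cofinite sets.

\begin{lemma}\label{decide}
Let $B$ be symmetric, let $\dot{\mathcal F}$ be an invariant name for a
free filter on $\omega$, and let $\dot y$ be a canonical name for a
subset of $\omega$. Then some small extension of $B$ has an invariant
name for a filter $\mathcal F'\supset\mathcal F$ that contains $y$ or
$\omega\setminus y$.
\end{lemma}

\begin{proof}
The canonical names for subsets of $\omega$ form the Boolean algebra
$B^\omega$, in which we identify $B$ with the constant sequences. Let
$A$ be the subalgebra generated by $B$ and the orbit of $\dot y$. Let
$J_0$ consist of those $\dot z\in A$ whose complement is forced to be in
$\dot{\mathcal F}$. This is an invariant ideal with $J_0\cap B=\{0\}$.
Let $J\supset J_0$ be maximal among such ideals, and regard $B$ as a
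subalgebra of $A/J$. By maximality, for every nonzero $a\in A/J$ there
are $b\in B$ and $g_1,\dots,g_n\in\Gamma$ with
\begin{equation}\label{cover}
0\neq b\leq g_1a\vee\dots\vee g_na .
\end{equation}
Extend $m$ to an invariant measure on $A/J$. It is strictly positive,
since \eqref{cover} gives $m(a)\geq m(b)/n$.

Next, $B$ is a regular subalgebra of $A/J$. Otherwise some nonzero $a$
is disjoint from all members of a maximal antichain $M$ of $B$. Take
$b,g_1,\dots,g_n$ as in \eqref{cover} and choose $d_l\in M$ so that
$b\wedge g_1d_1\wedge\dots\wedge g_nd_n\neq0$. This element is disjoint
from every $g_la$, contradicting \eqref{cover}.

Each element of $A$ has a support of size less than $\kappa$. Hence the
completion $B'$ of $A/J$ is an extension of $B$. It is small, being
spanned by the subalgebra generated by the orbit of $\dot y/J$. The name
$\{(\dot z,\dot z/J):\dot z\in A\}$ is invariant. It names a family
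$\mathcal Z$ that is closed under finite intersections and contains $y$
or $\omega\setminus y$. If $\dot z\in A$ and
$b=\bv{\omega\setminus\dot z\in\dot{\mathcal F}}$, then
$b\wedge\dot z\in J_0$. So no member of $\mathcal Z$ has its complement
in $\mathcal F$. Let $\mathcal F'$ be generated by
$\mathcal F\cup\mathcal Z$.
\end{proof}

To force with a poset whose name is not invariant we use the product of
its conjugates, as in \cite{GKMS2}. We must check that the measure
extends.

\begin{lemma}\label{centered}
Let $B$ be symmetric and $S\in[\lambda]^{<\kappa}$. Let $\dot Q$ name a
poset of reals, and let $\dot\sigma$ name a function from $\dot Q$ to
$\omega$ with centered fibers. Assume that $g\dot Q=\dot Q$ and
$g\dot\sigma=\dot\sigma$ are forced for all
$g\in\Gamma_{\lambda\setminus S}$. Then the completion $B'$ of
$B*\prod_{h\in\Gamma_S}h\dot Q$, where the product has finite support,
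can be made into an extension of $B$.
\end{lemma}

\begin{proof}
We use conditions $p=(b_p,\langle\dot q_h:h\in F\rangle)$, where
$F\subset\Gamma_S$ is finite, each $\dot q_h$ is canonical, and
$b_p\in B$ is nonzero and forces $\dot q_h\in h\dot Q$. For $g\in\Gamma$
put $\bar g=g\cap(S\times\omega)$. Let $gp$ have first coordinate $gb_p$
and the entry $g\dot q_h$ at place $\bar g+h$. Since $gh\dot Q$ is
forced to equal $(\bar g+h)\dot Q$, this defines an action by order
automorphisms. It induces an action on $B'$ extending that on $B$. There
are at most $\theta$ conditions, and each has a support of size less
than $\kappa$. So it suffices to extend $m$ to a strictly positive
invariant measure on $B'$.

Let $E$ be the algebra of those subsets of $\omega^{\Gamma_S}$ that
depend on finitely many coordinates. Give it the product measure $m_E$
in which each coordinate takes the value $n$ with probability
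$2^{-n-1}$. Let $g$ act on $E$ by translating the coordinates by
$\bar g$. Let $P$ be the dense set of conditions $p$ for which $b_p$
forces a value $n_h$ on $(h\dot\sigma)(\dot q_h)$ for each $h\in F$. For
$p\in P$ put
\[
e_p=\{\tau\in\omega^{\Gamma_S}:(\forall h\in F)\ \tau(h)=n_h\}.
\]
Then $e_{gp}=ge_p$. Hence the ideal $J$ of $B'\otimes E$ generated by
the elements $(b_p\wedge\neg p)\otimes e_p$, for $p\in P$, is invariant.

We claim that $J\cap(B\otimes E)=\{0\}$. If not, some nonzero
$b\otimes e$ with $b\in B$ is covered by the generators coming from a
finite $P_0\subset P$. We may assume that $b$ is below or disjoint from
$b_p$ for each $p\in P_0$. Fix $\tau\in e$ and let $P_1$ be the set of
$p\in P_0$ with $\tau\in e_p$ and $b\leq b_p$. Evaluating at $\tau$
gives $b\leq\bigvee_{p\in P_1}\neg p$. But $b$ forces that the entries
of the members of $P_1$ at any one place lie in one centered set. Thus
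$b\wedge\bigwedge P_1\neq0$, a contradiction.

So $B\otimes E$ embeds in $(B'\otimes E)/J$. By Lemma \ref{lift}, the
product of $m$ and $m_E$ extends to an invariant measure $m^*$ on this
quotient. Put $m'(a)=m^*((a\otimes1)/J)$. This is an invariant measure
on $B'$ extending $m$, and $m'(p)\geq m(b_p)\,m_E(e_p)>0$ for all
$p\in P$.
\end{proof}

With $S=\emptyset$ the lemma applies to $B*\dot{\mathbb D}$, where
$\mathbb D$ is the Hechler poset and $\sigma$ codes the stem. We also
apply it to Mathias posets. A \emph{base of names} is a set $\mathcal N$
of canonical $B$-names, each forced to be an infinite subset of
$\omega$, that is closed under finite intersections and contains the
names of the cofinite sets. In $V^B$, the poset $\mathbb M(\mathcal N)$
consists of the pairs $(u,U)$ where $u\in\Fin$ and $U$ is the value of a
member of $\mathcal N$. We put $(u',U')\leq(u,U)$ if
$u\sqsubseteq u'\subset u\cup U$ and $U'\subset U$, where $\sqsubseteq$
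denotes end-extension. Conditions with the same $u$ form a centered set,
and the poset adds a pseudo-intersection of the sets named in
$\mathcal N$.

If $\mathcal N$ is closed under the action of $\Gamma$, then the
completion of $B*\mathbb M(\mathcal N)$ is an extension of $B$. Write
$\langle u,\dot U\rangle$ for its element $(1,(u,\dot U))$. Then
$g\langle u,\dot U\rangle=\langle u,g\dot U\rangle$, and for
$u\sqsubseteq u'$,
\begin{equation}\label{meet}
\langle u,\dot U\rangle\wedge\langle u',\dot U'\rangle=
\bv{u'\setminus u\subset\dot U}\wedge
\langle u',\dot U\cap\dot U'\rangle .
\end{equation}
The meet is $0$ if $u$ and $u'$ are $\sqsubseteq$-incomparable.

\begin{corollary}\label{pseudo}
Let $B$ be symmetric and let $\mathcal Y$ be a set of fewer than
$\kappa$ canonical names that is forced to have the sfip. Then some
small extension of $B$ adds a pseudo-intersection of $\mathcal Y$.
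\end{corollary}

\begin{proof}
Let $\mathcal N$ be the base of names generated by $\mathcal Y$, and let
$S\in[\lambda]^{<\kappa}$ support all its members. Apply Lemma
\ref{centered} to $\mathbb M(\mathcal N)$. The factor at $h=0$ adds the
pseudo-intersection. The extension is spanned by the conditions with
first coordinate $1$ whose entry at any place $h$ has the form
$(u,h\dot U)$ with $\dot U\in\mathcal N$. There are fewer than $\kappa$
of these.
\end{proof}

\section{Rows without complete embeddings}

Let $\nu=\min\{\beta,\lambda\}$. As in a matrix iteration
\cite{BS,BF,DS}, we keep the smaller of $\mathfrak b$ and $\mathfrak s$
at most $\nu$ by writing the forcing as a union of $\nu$ rows. However,
Lemma \ref{decide} gives no control over the row in which a decision is
made. For this reason we do not require the rows to be subalgebras when
$\beta\leq\lambda$.

A \emph{frame} in a complete Boolean algebra $B$ is a subset that
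contains $0$ and $1$ and is closed under finite meets and arbitrary
joins. In $V^B$, let $R(L)$ be the set of values of the canonical
$L$-names from $V$. If $L$ is a frame, then $R(L)$ is closed under
\emph{positive definitions}. That is, if $r_1,\dots,r_n\in R(L)$ and
$\Phi\subset H$ belongs to $V$, then $R(L)$ contains
\[
\{e:(e,F_1,\dots,F_n)\in\Phi\text{ for some finite sets }
F_l\subset r_l\}.
\]

We distinguish two cases throughout.
\begin{itemize}
\item[] \emph{Case I}: $\beta\leq\lambda$. Put $T=\omega\times\omega$
and $T_n=\{n\}\times\omega$.
\item[] \emph{Case II}: $\lambda<\beta$. Put $T=\omega$ and
$T_n=\omega\setminus n$.
\end{itemize}
A real is \emph{large} if it is a subset of $T$ that meets every $T_n$.

\begin{definition}\label{layered}
A \emph{layered algebra} is a symmetric algebra $B$ together with
sequences $\langle L_i:i<\nu\rangle$ and
$\langle\dot w_i:i<\nu\rangle$ such that:
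\begin{enumerate}
\item the \emph{rows} $L_i$ form an increasing sequence of
$\Gamma$-invariant frames with union $B$;
\item $\dot w_i$ is a canonical $L_{i+1}$-name for a subset of $T$;
\item it is forced that $w_i$ has infinite intersection with each large
member of $R_i=R(L_i)$;
\item in Case I, $\dot w_i$ is invariant and names a set of the form
$\{(n,k):k\leq c_i(n)\}$ with $c_i\in\omega^\omega$;
\item in Case II, each $L_i$ is closed under complements.
\end{enumerate}
\end{definition}

For an extension $B'$ of $B$ and $a\in B'$, let $\pi_B(a)$ be the least
element of $B$ above $a$. The map $\pi_B$ preserves joins, and
$\pi_B(b\wedge a)=b\wedge\pi_B(a)$ for $b\in B$. For layered algebras we
write $B\preceq B'$ if $B'$ is an extension of $B$, the names $\dot w_i$
are the same, and
\[
L_i\subset L_i'\quad\text{and}\quad\pi_B[L'_i]\subset L_i
\qquad(i<\nu).
\]
We write $B\preceq_iB'$ if also $L'_j=L_j$ for all $j\leq i$. These
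relations are transitive. The next three lemmas adapt the usual
preservation facts for matrix iterations (see \cite[Section 3]{DS}) to
frames.

\begin{lemma}\label{transfer}
Let $B$ be layered, let $B'$ be an extension of $B$, and let $L'$ be a
frame in $B'$ with $\pi_B[L']\subset L_i$. Let $b\in B$ and $d\in L'$,
let $\dot r$ be a canonical $L'$-name, and let $F\subset T$ be finite.
If $b\wedge d$ forces that $\dot r$ is large and
$\dot r\cap\dot w_i\subset F$, then $b\wedge d=0$.
\end{lemma}

\begin{proof}
Define a canonical $L_i$-name for a subset of $T$ by
$\dot r'(e)=\pi_B(d\wedge\dot r(e))$ for $e\in T$. For every $n$ we have
$b\wedge d\leq\bigvee_{e\in T_n}(d\wedge\dot r(e))$. Applying $\pi_B$,
we see that $\pi_B(b\wedge d)$ forces $\dot r'$ to be large. For
$e\in T\setminus F$, the element $b\wedge\dot w_i(e)$ of $B$ is disjoint
from $d\wedge\dot r(e)$, and hence from $\dot r'(e)$. So $b$ forces
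$\dot r'\cap\dot w_i\subset F$. By Definition \ref{layered}(3),
$\pi_B(b\wedge d)=0$.
\end{proof}

\begin{lemma}\label{limit}
Let $\langle B_\eta:\eta<\zeta\rangle$ be a $\preceq$-chain, where
$\zeta<\theta^+$ is a limit ordinal. Its limit $B$ can be layered so
that $B_\eta\preceq B$ for all $\eta$. If the chain is
$\preceq_i$-increasing from $\eta$ on, then $B_\eta\preceq_iB$.
\end{lemma}

\begin{proof}
Let $L_i$ consist of all joins of elements of the $i$-th rows of the
$B_\eta$. This is an invariant frame, and $\pi_{B_\eta}$ maps it into
the $i$-th row of $B_\eta$. Each element of $B$ is a countable join from
$\bigcup_\eta B_\eta$, so the rows cover $B$. As $\bigcup_\eta B_\eta$
is dense, clause (3) follows from Lemma \ref{transfer} with $d=1$.
Clause (5) follows from the identity
$\neg a=\bigvee_\eta\neg\pi_{B_\eta}(a)$. The rest is immediate.
\end{proof}

To \emph{iterate} will mean to form a $\preceq$-chain using this lemma
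at limit stages.

\begin{lemma}\label{bounded}
Let $B$ be layered and let $B'$ be an extension of $B$ spanned by $D$.
Suppose that $D$ is invariant, contains $1$, is closed under finite
meets, and satisfies $\pi_B[D]\subset L_j$. Then $B'$ can be layered so
that $B\preceq B'$ and $L_i'=L_i$ for all $i<j$.

In particular, for any $i<\nu$, a small extension $B'$ can be layered so
that $B\preceq_iB'$.
\end{lemma}

\begin{proof}
For $i\geq j$ let $L'_i$ consist of all joins of elements $a\wedge d$
with $a\in L_i$ and $d\in D$. These are invariant frames, they cover
$B'$ by the ccc, and $\pi_B[L_i']\subset L_i$. Clause (3) is inherited
from $B$ for $i<j$, and follows from Lemma \ref{transfer} for $i\geq j$.
Clause (5) follows from the identity
\[
\neg a=\bigvee_{d\in D}\bigl(d\wedge\neg\pi_B(a\wedge d)\bigr),
\]
which holds because $b\wedge d\wedge a=0$ if and only if
$b\leq\neg\pi_B(a\wedge d)$, for $b\in B$.

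For a small extension, add $1$ to a spanning set of size less than
$\kappa$ and close it under the action and finite meets. The resulting
$D$ has size less than $\kappa\leq\nu$, so $\pi_B[D]\subset L_j$ for all
large $j$.
\end{proof}

\begin{lemma}\label{rowwise}
Let $B$ be layered and let $\dot{\mathcal F}$ be an invariant name for a
free filter on $\omega$. There is a $B'\succeq B$ that adds a
pseudo-intersection for each subfamily of $\mathcal F$ in $V^B$ of size
less than $\nu$.
\end{lemma}

\begin{proof}
Let $\mathcal N_j$ be the set of canonical $L_j$-names that are forced
to be in $\dot{\mathcal F}$. This is a base of names closed under the
action. Iterate for $\nu$ steps, forcing with $\mathbb M(\mathcal N_j)$
at step $j$. By \eqref{meet}, Lemma \ref{bounded} applies at that step
with
\[
D=\{a\wedge\langle u,\dot U\rangle:
a\in L_j,\ u\in\Fin,\ \dot U\in\mathcal N_j\}.
\]
Any fewer than $\nu$ members of $\mathcal F$ have names in a single
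$\mathcal N_j$.
\end{proof}

This is enough for Case II, together with the following known facts. If
$M\subset N$ are transitive models of ZFC and $d$ is Hechler generic
over $N$, then $d$ is Hechler generic over $M$ \cite{JS}. Moreover, if
$x\in N$ meets every infinite subset of $\omega$ in $M$, then $x$ meets
every infinite subset of $\omega$ in $M[d]$ (\cite{BD}; see
\cite[Proposition 3.9]{DS}).

\begin{proposition}\label{caseII}
In Case II, every layered $B$ has a $B'\succeq B$ that adds a real
dominating $V^B$ and forces that no family in $V^B$ of size less than
$\lambda$ is splitting.
\end{proposition}

\begin{proof}
Start with the cofinite filter and iterate Lemma \ref{decide} through
all canonical $B$-names for subsets of $\omega$. Use Lemma \ref{bounded}
to layer the successor steps, and at limits take the filter generated by
the earlier ones. We obtain an invariant name for a free filter that
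contains $y$ or $\omega\setminus y$ for every $y\subset\omega$ in $V^B$.
Since $\nu=\lambda$, Lemma \ref{rowwise} now gives an $A\succeq B$ with
the second property.

Let $B'$ be the completion of $A*\dot{\mathbb D}$. Each row $L_i$ of $A$
is a complete subalgebra, so $L_i*\dot{\mathbb D}$ is a complete
suborder of $A*\dot{\mathbb D}$. Let $L'_i\subset B'$ be its completion.
These algebras are invariant, they cover $B'$, and
$\pi_A[L'_i]\subset L_i$. The large reals are just the infinite subsets
of $\omega$, so clause (3) is the fact quoted above.
\end{proof}

\section{On unsplit reals when $\beta\leq\lambda$}

In this section we are in Case I, so $\nu=\beta$. We need an invariant
ultrafilter whose Mathias poset preserves Definition \ref{layered}(3).
The compactness argument in Lemma \ref{plus} is that of Blass and Shelah
\cite{BS}; see also \cite{Ca}, and \cite{HM} for the language of
positive sets. In \cite{BS} an ultrafilter is chosen in each row in
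turn. We cannot do this invariantly. Instead we force until the family
of positive sets in the row can no longer grow.

A set $X\subset\Fin$ is \emph{positive} for an ultrafilter $\mathcal U$
on $\omega$ if each member of $\mathcal U$ includes a member of $X$.
Thus $[y]^1$ is positive exactly when $y\in\mathcal U$. A family
$\mathcal X$ of subsets of $\Fin$ is \emph{consistent} if some
ultrafilter makes all its members positive. A finite list of subsets of
$\Fin$ is \emph{$q$-consistent} if, whenever $\omega$ is partitioned
into at most $q$ pieces, some piece includes a member of each set on the
list.

A family $\mathcal X$ is consistent if and only if each finite list from
it is $q$-consistent for all $q$. Indeed, both conditions say that
$\omega$ is not covered by finitely many sets, each of which includes no
member of some $X\in\mathcal X$. By the compactness of $q^\omega$, a
list is $q$-consistent if and only if its terms have finite subsets that
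form a $q$-consistent list. It follows that consistency is absolute and
is preserved by increasing unions.

An \emph{array} is a set $X\subset\omega\times\omega\times\Fin$. Working
in the extension by a layered algebra, we write
\begin{gather*}
X_{n,k}=\{v:(n,k,v)\in X\},\qquad X_n=\bigcup_kX_{n,k},\\
X^{i,l}=\bigcup\{X_{n,k}:n\geq l,\ (n,k)\in w_i\}.
\end{gather*}
For a consistent $\mathcal X\subset R_i$, let $\mathcal X^{+i}$ consist
of the members of $\mathcal X$ and all sets $X^{i,l}$, where
$l\in\omega$ and $X\in R_i$ is an array with every $X_n$ in
$\mathcal X$.

\begin{lemma}\label{plus}
It is forced that if $\mathcal X\subset R_i$ is consistent, then
$\mathcal X^{+i}$ is a consistent subset of $R_{i+1}$.
\end{lemma}

\begin{proof}
Each $X^{i,l}$ is positively defined from $X$ and $w_i$, so it belongs
to $R_{i+1}$. Fix $q,l\in\omega$, a finite $\mathcal Y\subset\mathcal X$
and a finite set $\mathcal A$ of arrays as in the definition. Let $r$ be
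the set of $(n,k)$ such that the members of $\mathcal Y$, together with
the sets $\bigcup_{k'\leq k}X_{n,k'}$ for $X\in\mathcal A$, form a
$q$-consistent list. Since $q$-consistency is witnessed by finite
subsets, $r$ is positively defined from the members of
$\mathcal Y\cup\mathcal A$. So $r\in R_i$. For the same reason, and
because $\mathcal X$ is consistent, $r$ is large. Hence there is an
$(n,k)\in r\cap w_i$ with $n\geq l$. Then
$\bigcup_{k'\leq k}X_{n,k'}\subset X^{i,l}$ for all $X\in\mathcal A$, so
$\mathcal Y$ and these $X^{i,l}$ form a $q$-consistent list. This
suffices, as $X^{i,l}$ decreases with $l$.
\end{proof}

An \emph{$i$-pair} $(A,\dot{\mathcal X})$ consists of a layered algebra
and an invariant name for a consistent subset of $R_i$. An $i$-pair
$(A',\dot{\mathcal X}')$ is \emph{above} it if $A\preceq_iA'$ and $A'$
forces $\dot{\mathcal X}\subset\dot{\mathcal X}'$. We call
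$(A,\dot{\mathcal X})$ \emph{terminal} if
$\dot{\mathcal X}=\dot{\mathcal X}'$ is forced for every $i$-pair above
it.

\begin{lemma}\label{terminal}
There is a terminal $i$-pair above any $i$-pair.
\end{lemma}

\begin{proof}
Otherwise we build an increasing chain of $i$-pairs
$(A_\xi,\dot{\mathcal X}_\xi)$, $\xi<\theta^+$, in which
$\dot{\mathcal X}_{\xi+1}$ is never forced to equal
$\dot{\mathcal X}_\xi$. At limits we use Lemma \ref{limit} and the name
for the union. The row $L_i$ is the same throughout, and the measures
extend one another. For each $\xi$ there is a canonical $L_i$-name
$\dot X$ with
\[
m\bigl(\bv{\dot X\in\dot{\mathcal X}_\xi}\bigr)<
m\bigl(\bv{\dot X\in\dot{\mathcal X}_{\xi+1}}\bigr).
\]
There are at most $\theta$ such names, so one of them serves for
uncountably many $\xi$. But a nondecreasing transfinite sequence of real
numbers has only countably many jumps.
\end{proof}

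\begin{proposition}\label{ultra}
Every layered $B$ has an $A\succeq B$ with an invariant name
$\dot{\mathcal U}$ for a free ultrafilter such that the following is
forced. If $i<\beta$ and $X\in R_i$ is an array with every $X_n$
positive for $\mathcal U$, then every $X^{i,l}$ is positive for
$\mathcal U$.
\end{proposition}

\begin{proof}
We iterate to obtain $\langle A_i:i\leq\beta\rangle$, with $A_0=B$, and
names $\dot{\mathcal X}_i$ for an increasing sequence of families. At
stage $i$ let $\dot{\mathcal Z}_i$ name
\[
\{[\omega\setminus n]^1:n\in\omega\}\cup
\bigcup_{j<i}\mathcal X_j^{+j}.
\]
This name is invariant, since the rows and the $\dot w_j$ are. By Lemma
\ref{plus} and induction, $(A_i,\dot{\mathcal Z}_i)$ is an $i$-pair. Let
$(A_{i+1},\dot{\mathcal X}_i)$ be a terminal $i$-pair above it. Put
$A=A_\beta$, and note that $A_{i+1}\preceq_iA$ for every $i$.

In $V^A$ the family $\mathcal X=\bigcup_i\mathcal X_i$ is consistent.
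Let $\mathcal U$ be the intersection of all ultrafilters that witness
this. It is a free filter with an invariant name. We show that it is an
ultrafilter.

Given a canonical $A$-name $\dot y$ for a subset of $\omega$, choose $i$
so that $\dot y$ and its complement are both canonical $L_i$-names. By
Lemmas \ref{decide} and \ref{bounded}, there is an $A'\succeq_iA$ with
an invariant name for a filter $\mathcal F\supset\mathcal U$ that
contains $y$ or $\omega\setminus y$. In $V^{A'}$ put
\[
\mathcal X'=\mathcal X_i\cup\{[z]^1:z\in\mathcal F\cap R_i\}.
\]
This is a subset of $R_i$ with an invariant name. To see that it is
consistent, let $z$ be the intersection of finitely many members of
$\mathcal F\cap R_i$. Then $z\in V^A$ and
$\omega\setminus z\notin\mathcal U$. So, in $V^A$, some ultrafilter that
witnesses the consistency of $\mathcal X$ contains $z$. Thus every
finite part of $\mathcal X'$ is consistent. As
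$(A_{i+1},\dot{\mathcal X}_i)$ is terminal, $\mathcal X'=\mathcal X_i$.
Hence $A'$, and therefore $A$, forces that $[y]^1$ or
$[\omega\setminus y]^1$ is in $\mathcal X_i$. So $y$ or
$\omega\setminus y$ is in $\mathcal U$.

It follows that $\mathcal U$ itself makes all members of $\mathcal X$
positive. The family of all members of $R_i$ that are positive for
$\mathcal U$ is consistent, includes $\mathcal X_i$, and has an
invariant name. By terminality it equals $\mathcal X_i$. So for an array
as in the statement, every $X_n$ is in $\mathcal X_i$, and then every
$X^{i,l}$ is in $\mathcal X_{i+1}$.
\end{proof}

\begin{proposition}\label{caseI}
In Case I, every layered $B$ has a $B'\succeq B$ that adds an infinite
set split by no member of $V^B$ and forces that each subset of
$\omega^\omega$ in $V^B$ of size less than $\beta$ is bounded.
\end{proposition}

\begin{proof}
Take $A$ and $\dot{\mathcal U}$ from Proposition \ref{ultra}, and let
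$L_i$ denote the rows of $A$. Let $\mathcal N$ be the set of canonical
$A$-names that are forced to be in $\dot{\mathcal U}$. The completion
$A'$ of $A*\mathbb M(\mathcal N)$ is an extension of $A$, and it adds
the required unsplit set. Let $L_i'$ consist of all joins of elements
$a\wedge\langle u,\dot U\rangle$, where $a\in L_i$ and
$\dot U\in\mathcal N$ is a canonical $L_i$-name. By \eqref{meet} this is
an invariant frame. It includes $L_i$, it projects into $L_i$, and these
frames cover $A'$. To see that $A\preceq A'$ it remains to check
Definition \ref{layered}(3).

Let $\dot r$ be a canonical $L_i'$-name. For each $(n,k)$ fix a set
$E_{n,k}$ of triples $(a,u,\dot U)$ as above such that $\dot r(n,k)$ is
the join of the corresponding elements. Let $G$ be $A$-generic, and work
in $V[G]$. Suppose that $(s,W)\in\mathbb M(\mathcal N)$ forces that
$\dot r$ is large, and let $l\in\omega$. Define an array $X$ by putting
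$v\in X_{n,k}$ if $s\sqsubseteq s\cup v$ and some
$(a,u,\dot U)\in E_{n,k}$ satisfies
\begin{equation}\label{witness}
a\in G\quad\text{and}\quad u\sqsubseteq s\cup v\subset u\cup\dot U^G .
\end{equation}
The Boolean value of $v\in X_{n,k}$ is a join of finite meets from
$L_i$, so $X\in R_i$.

Each $X_n$ is positive for $\mathcal U$. Indeed, let $W'\in\mathcal U$.
The condition $(s,W\cap W')$ forces that $\dot r$ meets $T_n$. So it is
compatible with $(u,\dot U^G)$ for some $k$ and some
$(a,u,\dot U)\in E_{n,k}$ with $a\in G$. If $s'$ is the stem of a common
extension, then $s'\setminus s$ is a subset of $W'$ that belongs to
$X_{n,k}$.

By Proposition \ref{ultra}, $X^{i,l}$ is positive. So there are
$(n,k)\in w_i$ with $n\geq l$, and $v\in X_{n,k}$ with $v\subset W$.
Take $(a,u,\dot U)$ as in \eqref{witness}. The condition
$(s\cup v,W\cap\dot U^G)$ extends both $(s,W)$ and $(u,\dot U^G)$, so it
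forces $(n,k)\in\dot r$. Since $l$ was arbitrary, clause (3) follows by
density.

Finally, consider the filter on $\omega\times\omega$ generated by the
sets
\[
U_{f,l}=\{(n,k):n\geq l,\ k\geq f(n)\}\qquad
(f\in\omega^\omega,\ l\in\omega).
\]
It is free and has an invariant $A'$-name. Identify $\omega\times\omega$
with $\omega$ and let $B'\succeq A'$ be given by Lemma \ref{rowwise}.
Let $\mathcal G\in V^B$ be a nonempty family of fewer than $\beta$
increasing functions. In $V^{B'}$ the sets $U_{f,l}$ with
$f\in\mathcal G$ have a pseudo-intersection $t$. For each $n$ choose
$(n',h(n))\in t$ with $n'\geq n$. If $f\in\mathcal G$, then
$h(n)\geq f(n')\geq f(n)$ for almost all $n$.
\end{proof}

\section{Building the models}

\begin{theorem}\label{main}
Let $\kappa,\beta,\lambda$ be regular uncountable cardinals with
$\kappa\leq\min\{\beta,\lambda\}$, and let
$\theta=\theta^{<\kappa}\geq\max\{\beta,\lambda\}$. Then some ccc poset
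forces
\[
\mathfrak p=\mathfrak h=\kappa,\qquad\mathfrak b=\beta,\qquad
\mathfrak s=\lambda,\qquad\mathfrak c=\theta,
\]
and that there is a strongly $(\kappa,\lambda)$-shattering family.
\end{theorem}

\begin{proof}
We first define a layered algebra $B_0$. Let $C$ be the algebra of
clopen subsets of $2^\theta$, with the product measure and the trivial
action. Let $B_0$ be the completion of the free product of $C$ and the
following algebras $K_i$, $i<\nu$.

In Case I, $K_i$ is the algebra generated by the basic open subsets of
$\omega^\omega$, with a strictly positive product measure and the
trivial action. It adds a Cohen real $c_i$, and we put
$w_i=\{(n,k):k\leq c_i(n)\}$. In Case II, $K_i$ is the algebra $C_i$
from the proof of Lemma \ref{cohen}, and $\dot w_i$ is its $i$-wandering
name $\dot x_i$. In both cases $L_i$ is the complete subalgebra
generated by $C$ and the $K_j$ with $j<i$. The point added by $K_i$ is
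Cohen generic over $V^{L_i}$, so $B_0$ is layered.

Let $\delta=\max\{\beta,\lambda\}$. We iterate to obtain
$\langle B_\eta:\eta\leq\delta\rangle$. Writing $V_\eta$ for
$V^{B_\eta}$, we choose $B_{\eta+1}\succeq B_\eta$ so that the following
hold in $V_{\eta+1}$:
\begin{enumerate}
\item[(a)] each family in $V_\eta$ with the sfip and of size less than
$\kappa$ has a pseudo-intersection;
\item[(b)] each subset of $\omega^\omega$ in $V_\eta$ of size less than
$\beta$ is bounded, and in Case II some real dominates $V_\eta$;
\item[(c)] no family in $V_\eta$ of size less than $\lambda$ is
splitting;
\item[(d)] in Case I, some set $x_\eta$ with an $\eta$-wandering name
has infinite intersection with each infinite subset of $\omega$ in
$V_\eta$.
\end{enumerate}
For (a), each such family is named by a set of fewer than $\kappa$
canonical $B_\eta$-names that is forced to have the sfip. There are at
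most $\theta^{<\kappa}=\theta$ such sets, and we iterate through them
using Corollary \ref{pseudo} and Lemma \ref{bounded}. We then get (b)
and (c) from Proposition \ref{caseI} or \ref{caseII}, and (d) from
Lemmas \ref{cohen} and \ref{bounded}.

We force with $B_\delta$. It is ccc, has size at most
$\theta=\theta^{\aleph_0}$, and adds $\theta$ Cohen reals. So
$\mathfrak c=\theta$. Every set of fewer than $\delta$ reals in
$V_\delta$ belongs to some earlier $V_\eta$. Thus (a), (b) and (c) give
$\mathfrak p\geq\kappa$, $\mathfrak b\geq\beta$ and
$\mathfrak s\geq\lambda$.

In Case II the dominating reals in (b) show that $\mathfrak b\leq\beta$.
In Case I, for any $f\in\omega^\omega$ the graph of $f+1$ is a large
member of some $R_i$. Then $f(n)<c_i(n)$ for infinitely many $n$. So
$\{c_i:i<\beta\}$ is unbounded, and again $\mathfrak b\leq\beta$.

In both cases we have $\gamma$-wandering names $\dot x_\gamma$ for all
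$\gamma<\lambda$. Let $\dot a$ be a canonical name forced to be an
infinite subset of $\omega$, and let $S\in[\lambda]^{<\kappa}$ support
it. By Lemma \ref{wander}, $a\not\subset^*x_\gamma$ for all
$\gamma\notin S$. For all large $\gamma<\lambda$ we have
$a\in V_\gamma$ in Case I and $a\in R_\gamma$ in Case II, and then
$a\cap x_\gamma$ is infinite. So $\{x_\gamma:\gamma<\lambda\}$ is
$(\kappa,\lambda)$-shattering. Proposition \ref{bounds} now gives
$\mathfrak p=\mathfrak h=\kappa$ and $\mathfrak s=\lambda$. In
particular, the family is strongly shattering.
\end{proof}

It remains to separate $\mathfrak p$ from $\mathfrak h$. The method is
taken from \cite{GKMS1}, where it is traced to work of Dow and Shelah.
We include the short argument.

\begin{theorem}\label{all}
Assume GCH. Let $\mu,\kappa,\beta,\lambda$ be regular cardinals and let
$\theta$ be a cardinal, with
\[
\aleph_1\leq\mu\leq\kappa\leq\min\{\beta,\lambda,\cf(\theta)\},
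\qquad\max\{\beta,\lambda\}\leq\theta .
\]
Then some cofinality preserving poset forces
\[
(\mathfrak p,\mathfrak h,\mathfrak b,\mathfrak s,\mathfrak c)=
(\mu,\kappa,\beta,\lambda,\theta)
\]
and that there is a strongly $(\kappa,\lambda)$-shattering family.
\end{theorem}

\begin{proof}
By GCH, \eqref{hyp} holds. Let $W$ be the extension given by Theorem
\ref{main}. We may assume that $\mu<\kappa$. Force over $W$ with the
tree $Q=(2^{<\mu})^V$. Since $W$ is a ccc extension of $V$, Easton's
lemma shows that $Q$ adds no sequences of ordinals of length less than
$\mu$ to $W$. Also $|Q|=\mu$. So $Q$ preserves cofinalities, adds no
reals, and forces $\mathfrak p\geq\mu$. The value of $\mathfrak c$, the
shattering family, and all unbounded families are preserved. Each new
set of $\rho$ reals is included in a set from $W$ of at most $\rho+\mu$
reals. Hence we still have $\mathfrak b=\beta$, $\mathfrak s=\lambda$
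and $\mathfrak h\leq\kappa$.

In $W$, where $\mathfrak p>\mu$, choose infinite sets $a_q$ ($q\in Q$)
that decrease mod finite along the tree, with
$a_{q^\frown0}\cap a_{q^\frown1}=\emptyset$. A pseudo-intersection of
the sets along the generic branch would belong to $W$ and would define
that branch there. So $Q$ forces $\mathfrak p\leq\mu$.

Finally, let $\rho<\kappa$ and let $\dot{\mathcal D}_\xi$ ($\xi<\rho$)
be $Q$-names for dense open subsets of $[\omega]^\omega$. In $W$,
enumerate $Q\times\rho$ in order type less than $\kappa=\mathfrak p$.
Along this enumeration build a mod finite decreasing sequence of
infinite sets, so that the term at $(q,\xi)$ is forced into
$\dot{\mathcal D}_\xi$ by some extension of $q$. A pseudo-intersection
of the sequence is forced to lie in every $\dot{\mathcal D}_\xi$. So $Q$
forces $\mathfrak h\geq\kappa$.
\end{proof}

\begin{corollary}
The three parts of Question 2.1 and both questions in Section 6 of
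\cite{DS} have positive answers.
\end{corollary}

\begin{proof}
Take $\mu=\kappa=\aleph_2$ and $\theta=\aleph_5$, with $(\beta,\lambda)$
equal to $(\aleph_3,\aleph_4)$ or to $(\aleph_4,\aleph_3)$.
\end{proof}

\section{Questions}

Let $\lambda$ be singular and let $\kappa\leq\cf(\lambda)$ be regular
and uncountable. Let $\beta$ be regular, with $\beta=\cf(\lambda)$ or
$\beta>\lambda$, as Theorem \ref{singular} requires.
\begin{enumerate}
\item Can every such triple $(\kappa,\beta,\lambda)$ be forced to equal
$(\mathfrak h,\mathfrak b,\mathfrak s)$?
\item If so, can this be done with a $(\kappa,\lambda)$-shattering
family?
\end{enumerate}

\end{document}
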